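# Minimax Sketches for Hamming Distance: The Exact Number of Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, including the leading constant, how many bits Alice must send so that Bob can approximate the Hamming distance between their $n$-bit strings. For relative error $\varepsilon$ and fixed failure probability $\delta$, the answer is $(1+o(1))z_\delta^2\varepsilon^{-2}\log_2(\varepsilon^2n)$ whenever $\varepsilon\to0$ and $\varepsilon^2n\to\infty$, where $z_\delta$ is the two-sided normal quantile. A linear sketch attains it. Under relative squared error, the tug-of-war sketch is asymptotically minimax for every fixed number of counters. We extend the first result to $\ell_p$ distances with $0<p<2$. The lower bounds rest on a sharp comparison between the Fisher information about elapsed time and the entropy dissipated by a reversible Markov chain.

**Keywords:** Fisher information; Hamming distance; Minimax risk; One-way communication; Sketching.

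## 1. Introduction

A sketch is a short randomized summary of a string. From the sketches of two strings one can estimate the number of positions at which they differ. The best-known construction is the *tug-of-war* sketch [1], which stores a few randomly signed sums of the bits. A second family stores parities of random subsets of many different sizes [17, 22]. Both use a number of bits of order $\varepsilon^{-2}\log n$, and this order is optimal; see Subsection 1.2. To our knowledge the leading constant has remained undetermined, so that an entirely different, possibly nonlinear, summary might have been several times shorter.

This paper finds the constant. It matters because the length of the sketch is an overhead in set reconciliation [9] and in error-estimating codes [7, 12], where designs are compared by constant factors.

### 1.1 Problem setting and contributions

Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and $D=D(x,y)$ is their Hamming distance. In a $k$-bit *one-way protocol*, the parties share a random string, Alice sends one of $2^k$ messages, and Bob outputs $T\ge0$. In a *sketch*, both parties apply the same random map and $T$ depends only on the two images and the random string. The sketch is *linear* if the map is the restriction of a homomorphism from $\mathbb Z^n$ to a finite abelian group. Every sketch gives a one-way protocol.

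A protocol is $(\varepsilon,\delta)$-*accurate* if
$$\mathbb P(|T-D|\le\varepsilon D)\ge1-\delta\quad\text{for all }x,y.$$
Let $\mathcal K(n,\varepsilon,\delta)$ be the least $k$ for which such a protocol exists. Let $\mathcal R(n,k)$ be the infimum of those $\rho$ for which some $k$-bit protocol satisfies
$$\mathbb E(T-D)^2\le\rho D^2\quad\text{for all }x,y.$$

Our contributions are the following.

1. Theorem 2.1 gives the exact asymptotics of $\mathcal K(n,\varepsilon,\delta)$ and a linear sketch that attains it.
2. Theorem 2.2 shows that $\mathcal R(n,k)\ge1/(1+\beta)-o(1)$ when $k\sim\beta\log_2n$, and that this is attained when $2\beta$ is a positive integer.
3. Proposition 3.1 extends Theorem 2.1 to $\ell_p$ distances on large alphabets.

### 1.2 Literature review

The tug-of-war sketch is due to Alon, Matias and Szegedy [1], and its hashed version to [6, 21]. Indyk [13] treated $\ell_p$ distances with stable projections. A one-way lower bound of order $\varepsilon^{-2}$ comes from the gap-Hamming problem [23, 14]. Kane, Nelson and Woodruff [16] and Jayram and Woodruff [15] obtained the additional logarithmic factor by reductions from augmented indexing. These lower bounds lose unspecified constant factors. We borrow their device of stacking independent instances at geometrically increasing weights.

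Sharp constants are known for several neighbouring questions. Burr, Gao and Knoll [5] found the optimal dimension of Johnson–Lindenstrauss maps, which counts real coordinates rather than bits. Pettie and Wang [19] measured distinct-counting sketches by the ratio of entropy to Fisher information, and proved optimality within a restricted class. The closest lower bound is that of Hadar, Liu, Polyanskiy and Shayevitz [10], who showed that the minimax squared error for estimating a correlation with $k$ bits is $(1+o(1))/(2k\log2)$. Their loss is additive, so one scale of distances decides the risk. Under relative error, a single message must serve all scales at once.

Our main tool comes from thermodynamic uncertainty relations [3]. Dechant [8] derived such relations by perturbing jump rates in proportion to probability currents. Nishiyama and Hasegawa [18] used this perturbation to bound the Fisher information about time by the total entropy production. We need a time-weighted form of their bound, and a version for tests that keeps the exact Gaussian error probability. Writing an information quantity as a time integral of a Poisson Kullback–Leibler loss, as in Lemma 4.2, is familiar from Poisson channels [2] and Poisson prediction [24]. We pass from tests to estimation as in Ziv and Zakai [25], and use the Cramér–Rao inequality as in Hodges and Lehmann [11].

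### 1.3 Organization and notation

Section 2 states the main results and Section 3 extends them. Section 4 proves the theorems, Section 5 proves the lemmas, and Section 6 lists what remains open. The propositions are proved in Appendix A.

Logarithms without a subscript are natural. Limits are taken as $n\to\infty$, and $a\sim b$ means $a/b\to1$. We write $I(\cdot\,;\cdot)$ for mutual information, $\mathrm{Ent}$ for Shannon entropy and $\mathrm{TV}$ for total variation distance. With $\Phi$ the standard normal distribution function, put
$$z_\delta=\Phi^{-1}(1-\delta/2),\qquad\Psi(v)=2\Phi(\sqrt v/2)-1,\qquad\psi(r)=r-1-\log r.$$
The function $\Psi$ is increasing and concave, and $\Psi(0)=0$.

## 2. Sketches for Hamming distance

### 2.1 Main results

The first theorem gives the one-way communication complexity of approximating Hamming distance.

**Theorem 2.1.** *Fix $\delta\in(0,1)$, and let $\varepsilon=\varepsilon_n$ satisfy $\varepsilon\to0$ and $\varepsilon^2n\to\infty$. Then*
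$$\mathcal K(n,\varepsilon,\delta)\sim z_\delta^2\,\varepsilon^{-2}\log_2(\varepsilon^2n).$$
*Moreover, there is an $(\varepsilon,\delta)$-accurate linear sketch whose length has the same asymptotics.*

For the lower bound, Bob's string is obtained from Alice's by running a random walk for an unknown time $t$. To estimate the distance, Bob must estimate $\log t$. The information that his string shares with the message decreases in $t$, and its total decrease is at most the length of the message. We show that accuracy at each scale of $t$ requires a definite part of this decrease.

The second theorem keeps the accuracy fixed.

**Theorem 2.2.** *If $k/\log_2n\to\beta\in[0,\infty)$, then*
$$\liminf_{n\to\infty}\mathcal R(n,k)\ge\frac1{1+\beta}.$$
*If $m=2\beta$ is a positive integer, the tug-of-war sketch with $m$ counters, reduced modulo a suitable integer, has $k\sim\beta\log_2n$ bits and risk at most $1/(1+\beta)+o(1)$.*

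### 2.2 Discussions

#### 2.2.1 Fisher information and entropy

Consider a continuous-time Markov chain on a finite set, with jump rates $c(a,b)$ that are reversible with respect to a positive probability vector $\pi$. It need not be irreducible. We discard communicating classes that the initial law does not charge. Let $P_t$ be the law at time $t$, and put
$$u_t=\frac{dP_t}{d\pi},\qquad H(t)=\mathbb E_{P_t}\log u_t,\qquad\sigma(t)=-H'(t),\qquad J(t)=\mathbb E_{P_t}(\partial_t\log u_t)^2.$$
Thus $H$ is the relative entropy, $\sigma$ is its rate of dissipation, and $t^2J(t)$ is the Fisher information about $\log t$. The following inequality explains the constant in both theorems.

**Proposition 2.1.** *Every such chain satisfies*
$$\int_0^\infty t^2J(t)\,\frac{dt}t\le H(0).$$
*The right side cannot be replaced by $cH(0)$ for any universal $c<1$.*

So one nat of memory yields at most one unit of Fisher information over one unit of logarithmic scale. Distances between $\varepsilon^{-2}$ and $n$ span $\log(\varepsilon^2n)$ such units.

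#### 2.2.2 Comparison with existing sketches

By Theorem 2.2, a fixed relative root mean squared error $\varepsilon$ requires $(\varepsilon^{-2}-1-o(1))\log_2n$ bits. The parity sketch of [22] has relative error about $1.638/\sqrt m$ with $m\log_2n$ bits, which gives the constant $2.68$ in place of $1$. The tug-of-war estimator with full-range counters, as in [9], gives the constant $2$. Our results show that discarding the high-order half of each counter is, to first order, the only saving possible.

## 3. Extensions

For $x,y\in\{0,\dots,M\}^n$ and $0<p<2$, let $F(x,y)=\sum_i|x_i-y_i|^p$. Define $\mathcal K_p(n,M,\varepsilon,\delta)$ as before, with $F$ in place of $D$.

**Proposition 3.1.** *Fix $p\in(0,2)$ and $\delta\in(0,1)$. Suppose that $\varepsilon\to0$, $\log(1/\varepsilon)=o(\log n)$, $M\ge1$ and $\log\log(M+2)=o(\log n)$. Then*
$$\mathcal K_p(n,M,\varepsilon,\delta)\sim z_\delta^2\,\varepsilon^{-2}\log_2(nM^p),$$
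*and a sketch attains this length.*

The exponent $p$ therefore enters only through $nM^p$, the ratio of the largest distance to the smallest.

## 4. Proofs of main theorems

### 4.1 Supporting lemmas

The first lemma concerns the general chain of Subsection 2.2.1. For uniform $w$ it is the bound of [18].

**Lemma 4.1.** *For every $t>0$ and every probability density $w$ on $(0,t)$,*
$$J(t)\le\frac12\int_0^tw(\tau)^2\sigma(\tau)\,d\tau.$$

We now specialize to the cube. Let $X$ be uniform on $\{0,1\}^n$, and let $W$ be a finite-valued randomized function of $X$. Let $Y_t$ start at $X$ and flip each coordinate at rate one, independently of $W$ given $X$. Then $(W,Y_t)$ is a reversible chain, with $\pi$ the product of the law of $W$ and the uniform law. Its law is $P_t$, and
$$u_t(w,y)=2^n\,\mathbb P(Y_t=y\mid W=w),\qquad H(t)=I(W;Y_t).$$
Let $r_i$ be the ratio of $u_t$ at $y$ with coordinate $i$ flipped to $u_t$ at $y$. Put
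$$S_t=\partial_t\log u_t=\sum_i(r_i-1),\qquad e_t=\sum_i\psi(r_i).$$

For a protocol, $W$ consists of the shared random string and the message, so that $H(0)\le k\log2$. We may assume that the string takes finitely many values. Indeed, the vector of expected losses over all input pairs is a finite convex combination of the loss vectors of deterministic protocols, by Carathéodory's theorem.

**Lemma 4.2.** *On the cube, $\tanh t\le r_i\le\coth t$ and $\sigma(t)=\mathbb Ee_t$. For $\gamma\in(0,1)$,*
$$t\sigma(t)\le\frac{H(\gamma t)-H(t)}{1-\gamma},\qquad t^2J(t)\le\frac{H(\gamma t)-H(t)}{2(1-\gamma)^2}.$$

The next lemma supplies the perturbation of the jump rates.

**Lemma 4.3.** *There are a function $h:(0,\infty)\to[-3,3]$ and a constant $C$ such that, for all $r>0$,*
$$h(r)-rh(1/r)=1-r,\qquad h(r)^2\le\tfrac12\psi(r),\qquad|h(r)\log r|\le C\psi(r).$$

The last lemma is the main step. It says that two nearby times are no easier to distinguish than two normal means.

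**Lemma 4.4.** *Fix $\gamma\in(0,1)$, an integer $L\ge1$ and $A>0$. Suppose that $\varepsilon^2\log n\to0$. Let $t\in[1/n,1]$, $t_j=\gamma^jt$ and $a_0,\dots,a_{L-1}\in[0,A\varepsilon]$, and set*
$$t'=t+\sum_{j<L}a_j(t_j-t_{j+1}),\qquad v=\frac12\sum_{j<L}a_j^2\{H(t_{j+1})-H(t_j)\}.$$
*If $H(t_{L+1})-H(t)\le A\varepsilon^{-2}$, then*
$$\mathrm{TV}(P_t,P_{t'})\le\Psi(v)+o(1),$$
*uniformly in $W$, $t$ and the $a_j$.*

### 4.2 Proof of Theorem 2.1

#### Step 1: Lower bound when $\varepsilon^2\log n\to0$

We prove a stronger statement. Suppose that $\varepsilon^2n\to\infty$ and $\varepsilon^2\log n\to0$. Let $W$ be a finite-valued randomized function of $x$, and suppose that $T=T(W,y)$ satisfies $\mathbb P(|T-D|\le\varepsilon D)\ge1-\delta$ for all $x,y$ with $D\ge\varepsilon^{-2}$. We claim that
$$I(W;X)\ge(z_\delta^2-o(1))\,\varepsilon^{-2}\log(\varepsilon^2n).\tag{1}$$

Put $B=\log(\varepsilon^2n)$. Let $\Theta$ be the interval of those $\theta$ for which $t=e^\theta$ lies in $[B/(\varepsilon^2n),1/B]$. Its length is $\ell\sim B$. If (1) fails, then along a subsequence
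$$\varepsilon^2H(0)/\ell\le\beta_0<z_\delta^2.$$

Give Bob the string $Y_t$. The distance is binomial with mean $\mu(t)=n(1-e^{-2t})/2$, which is at least $B\varepsilon^{-2}/3$. By Chebyshev's inequality, with probability $1-o(1)$ we have $D=\mu(t)(1+o(\varepsilon))$ and $D\ge\varepsilon^{-2}$. Hence, for fixed $\eta>0$ and uniformly on $\Theta$,
$$P_t\bigl(|\log T-\log\mu(t)|\le(1+\eta/2)\varepsilon\bigr)\ge1-\delta-o(1).$$

Put
$$d=2(1+\eta)\varepsilon,\qquad b(\theta)=\log\mu(e^\theta)+(1+\eta/2)\varepsilon,\qquad G_\theta(s)=P_{e^\theta}(\log T\le s).$$
The derivative of $\log\mu(e^\theta)$ tends to one uniformly on $e^\theta\le1/B$. So the event above implies $b(\theta-d)<\log T\le b(\theta)$ for large $n$, and
$$1-\delta-o(1)\le G_\theta(b(\theta))-G_\theta(b(\theta-d)).$$
Average over $\Theta$, and shift the variable by $d$ in the second term. This gives
$$1-\delta-o(1)\le\frac1\ell\int_\Theta\mathrm{TV}(P_{e^\theta},P_{e^{\theta+d}})\,d\theta+\frac d\ell.\tag{2}$$

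Fix $\gamma$, $L$ and a large $A$. We apply Lemma 4.4 with
$$a_j=(e^d-1)\frac{(1+\gamma)\gamma^j}{1-\gamma^{2L}},$$
for which $t'=te^d$. Since $H$ is nonnegative and nonincreasing,
$$\int_{\mathbb R}\{H(\gamma^je^\theta)-H(e^\theta)\}\,d\theta\le j\log(1/\gamma)H(0).$$
This has two consequences. First, by Markov's inequality, the hypothesis of Lemma 4.4 fails on at most a fraction $(L+1)\log(1/\gamma)\beta_0/A$ of $\Theta$. Second, the average of $v$ over $\Theta$ is at most
$$\frac{H(0)\log(1/\gamma)}{2\ell}\sum_{j<L}a_j^2\le(4+o(1))(1+\eta)^2c_{\gamma,L}\,\beta_0,\qquad c_{\gamma,L}=\frac{(1+\gamma)\log(1/\gamma)}{2(1-\gamma)(1-\gamma^{2L})}.$$
By (2) and the concavity of $\Psi$,
$$1-\delta\le\Psi\bigl(4(1+\eta)^2c_{\gamma,L}\beta_0\bigr)+(L+1)\log(1/\gamma)\beta_0/A.$$
Let $A\to\infty$, $L\to\infty$, $\gamma\to1$ and $\eta\to0$, in this order. We obtain $1-\delta\le2\Phi(\sqrt{\beta_0})-1$, which contradicts $\beta_0<z_\delta^2$. This proves (1).

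#### Step 2: Lower bound in the remaining range

By passing to subsequences, it remains to treat the case in which $\varepsilon^2\log n$ is bounded away from zero. Then $\log(1/\varepsilon)=o(\log n)$ and $\log(\varepsilon^2n)\sim\log n$. It therefore suffices to prove, under the assumptions of Proposition 3.1, that every $(\varepsilon,\delta)$-accurate protocol for $F$ has
$$k\ge(z_\delta^2-o(1))\,\varepsilon^{-2}\log_2(nM^p).\tag{3}$$
Hamming distance is the case $M=1$.

Choose an integer $N$ with $\log N\sim\min\{1/\varepsilon,\sqrt{\log n\,\log(1/\varepsilon)}\}$. Then
$$\log(1/\varepsilon)=o(\log N),\qquad\varepsilon^2\log N\to0,\qquad\log N=o(\log n).$$
Put $U=\lceil\log_2(nM^p)\rceil+1$ and $s=\lfloor n/(NU)\rfloor=n^{1-o(1)}$. Consecutive terms of the list
$$1,\,2,\,\dots,\,s,\,s2^p,\,\dots,\,sM^p$$
have ratio at most $4$. So we can select from it $w_1=1$ and $w_{j+1}\in[2Nw_j,8Nw_j]$, continuing while $2Nw_j\le sM^p$. The number $\Lambda$ of selected weights satisfies
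$$\frac{\log(sM^p)}{\log(8N)}\le\Lambda\le U.$$

Write $w_j=s_jm_j^p$ with integers $s_j\le s$ and $m_j\le M$. Encode strings $x^1,\dots,x^\Lambda\in\{0,1\}^N$ by repeating each bit of $x^j$ exactly $s_j$ times and multiplying it by $m_j$. Pad with zeros to length $n$. The distance between two encodings is $F=\sum_jw_jD(x^j,y^j)$.

Let Alice encode independent uniform strings $X^1,\dots,X^\Lambda$, and let $W_0$ consist of her message and the shared random string. For fixed $j$, regard $W=(W_0,X^{j+1},\dots,X^\Lambda)$ as a randomized function of $X^j$. Given $W$ and $y\in\{0,1\}^N$, run Bob on the encoding of $(0,\dots,0,y,X^{j+1},\dots,X^\Lambda)$. Then
$$0\le F/w_j-D(X^j,y)\le N\sum_{i<j}w_i/w_j\le1.$$
When $D(X^j,y)\ge\varepsilon^{-2}/2$, the estimate $T/w_j$ therefore has relative error at most $\varepsilon+4\varepsilon^2$ with probability at least $1-\delta$. Applying (1) with this accuracy and with $N$ in place of $n$ gives, uniformly in $j$,
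$$I(W_0;X^j\mid X^{j+1},\dots,X^\Lambda)=I(W;X^j)\ge(z_\delta^2-o(1))\,\varepsilon^{-2}\log N.$$
By the chain rule, the left sides sum to at most $k\log2$. This proves (3).

#### Step 3: Upper bound

Fix $\eta>0$ and put $m=\lceil2(1+\eta)z_\delta^2\varepsilon^{-2}\rceil$, so that $m\to\infty$ and $m=o(n)$. The sketch has two parts.

*Small distances.* The first part is $A_1x\bmod2$, where $A_1$ is a uniform binary matrix with $\lceil m^{2/3}\log_2(n+1)+\log_2n\rceil$ rows. If a vector of weight at most $m^{2/3}$ has the same image as $x\oplus y$, we output its weight. By a union bound, a wrong vector matches with probability at most $1/n$. This settles all $D\le m^{2/3}$.

*Large distances.* Let $A_2$ be an $m\times n$ matrix whose columns are independent, each with one random sign in a uniformly random row. Put $c=A_2(x-y)$, and let $n_j$ count the differing positions sent to row $j$. Given the $n_j$, the quantity
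$$\|c\|^2-D=\sum_j(c_j^2-n_j)$$
is a sum of independent centred terms with total variance $4\Pi$, where $\Pi=\sum_j\binom{n_j}2$.

Collisions are pairwise independent, so $\mathrm{Var}\,\Pi\le\mathbb E\Pi=\binom D2/m$. For $D>m^{2/3}$ it follows that $4\Pi=(1+o_P(1))2D^2/m$. Each term is a quadratic polynomial in independent signs. By Bonami's inequality [4], its third absolute moment is $O(\{n_j(n_j-1)\}^{3/2})$. The sum of these moments has expectation
$$O(D^2/m+D^3/m^2)=o\bigl((D^2/m)^{3/2}\bigr).$$
The Berry–Esseen theorem now gives, uniformly in $D>m^{2/3}$,
$$\mathbb P\bigl(\bigl|\|c\|^2-D\bigr|\le\varepsilon D\bigr)\to2\Phi(z_\delta\sqrt{1+\eta})-1>1-\delta.$$

On this event $c$ lies in $\mathcal B=\{b\in\mathbb Z^m:\|b\|^2\le2n\}$. Unit cubes centred in $\mathcal B$ fit in a ball of radius $2\sqrt n$, so $|\mathcal B|\le(8\pi en/m)^{m/2}$. Take a prime $q>3\sqrt n$ with $q=O(\sqrt n)$. The points of $\mathcal B$ are distinct modulo $q$.

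The second part of the sketch is $A_3A_2x\bmod q$, where $A_3$ is uniform over $\mathbb F_q$ with $\lceil\log_q(n|\mathcal B|)\rceil$ rows. If $c\in\mathcal B$, then except with probability $1/n$ it is the only point of $\mathcal B$ consistent with the difference of the two sketches. If the first part found no match, we output $\|c\|^2$.

The sketch is linear, and it is $(\varepsilon,\delta)$-accurate for large $n$. Its length is
$$\frac m2\log_2\frac nm+O(m+m^{2/3}\log n)\sim(1+\eta)z_\delta^2\,\varepsilon^{-2}\log_2(\varepsilon^2n).$$
Letting $\eta\to0$ slowly completes the proof. ∎

### 4.3 Proof of Theorem 2.2

#### Step 1: Lower bound

Take a protocol with risk $\rho$. We may assume $\rho\le1$. Give Bob the string $Y_t$, with $t=e^\theta\in[(\log n)/n,1/\log n]$. This range of $\theta$ has length $\ell\sim\log n$. On it, $D/(nt)\to1$ uniformly in $L^2$, so
$$\mathbb E\{T/(nt)-1\}^2\le\rho',\qquad\rho'=\rho+o(1).$$

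The function $g(\theta)=\mathbb ET/(nt)$ is bounded, and $g+g'=\mathrm{Cov}(T/(nt),tS_t)$. Hence
$$g+g'\le\{\rho'-(1-g)^2\}^{1/2}\{t^2J(t)\}^{1/2}.$$
Let $\bar g$ be the average of $g$ over the range. The average of $g'$ is $O(1/\ell)$. By Proposition 2.1, the average of $t^2J(t)$ is at most $H(0)/\ell\le\beta+o(1)$. The Cauchy–Schwarz and Jensen inequalities give
$$\bar g\le\sqrt\beta\,\{\rho'-(1-\bar g)^2\}^{1/2}+o(1).$$
Add $1-\bar g$ to both sides and apply the Cauchy–Schwarz inequality again. We get $1\le\sqrt{(1+\beta)\rho'}+o(1)$, as required.

#### Step 2: Upper bound

Let $A_4$ be an $m\times n$ matrix of independent signs, and put $c=A_4(x-y)$. Then $\mathbb E\|c\|^2=mD$ and $\mathrm{Var}\|c\|^2=2mD(D-1)$, so
$$\mathbb E\Bigl(\frac{\|c\|^2}{m+2}-D\Bigr)^2\le\frac{2D^2}{m+2}=\frac{D^2}{1+\beta}.$$
Store $A_4x$ modulo $2\lceil\sqrt n\log n\rceil+1$, which takes $(m/2+o(1))\log_2n$ bits. In the estimator, replace $c$ by its centred residue. By Hoeffding's inequality, the two differ with probability at most $2me^{-(\log n)^2/2}$, and they never differ when $D=0$. The squared error is bounded by a polynomial in $n$, so the risk increases by $o(1)$. ∎

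## 5. Proofs of auxiliary lemmas

**Proof of Lemma 4.1.** Let $\mathcal L$ be the generator and $\zeta_\tau$ the state of the chain. Write
$$\nabla f=f(b)-f(a),\qquad\bar u=\tfrac12\{u(a)+u(b)\},\qquad\langle F\rangle=\sum_{a\ne b}\pi(a)c(a,b)F(a,b).$$
Put $\varphi=\partial_t\log u_t$ and $\varphi_\tau=e^{(t-\tau)\mathcal L}\varphi$. By reversibility, for every $\tau\in(0,t)$,
$$J(t)=\sum_a\pi(a)\varphi(a)\,\mathcal Lu_t(a)=\sum_a\pi(a)\varphi_\tau(a)\,\mathcal Lu_\tau(a)=-\tfrac12\langle\nabla\varphi_\tau\nabla u_\tau\rangle.$$
The logarithmic mean is at most the arithmetic mean, so
$$\sigma(\tau)=\tfrac12\langle\nabla u_\tau\nabla\log u_\tau\rangle\ge\tfrac12\langle(\nabla u_\tau)^2/\bar u_\tau\rangle.$$
With $\Gamma(\tau)=\langle\bar u_\tau(\nabla\varphi_\tau)^2\rangle$, the Cauchy–Schwarz inequality yields $J(t)\le\{\Gamma(\tau)\sigma(\tau)/2\}^{1/2}$.

Now $\int_0^t\Gamma$ is the expected quadratic variation of the martingale $\varphi_\tau(\zeta_\tau)$. It is therefore at most $\mathrm{Var}\,\varphi(\zeta_t)=J(t)$. Integrating against $w$ gives
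$$J(t)\le J(t)^{1/2}\Bigl(\frac12\int_0^tw^2\sigma\Bigr)^{1/2}.\qquad∎$$

**Proof of Lemma 4.2.** Flipping one coordinate of $y$ multiplies $\mathbb P(Y_t=y\mid X)$ by $\tanh t$ or by $\coth t$. This bounds $r_i$. Differentiating $H$ gives $\sigma=-\sum_i\mathbb E\log r_i$. Since $\mathbb Er_i=1$, this equals $\mathbb Ee_t$.

The term $-\mathbb E\log r_i$ is the relative entropy between $P_t$ and its image under the $i$-th flip. The flip commutes with the walk, so $\sigma$ is nonincreasing by data processing. This gives the bound on $t\sigma(t)$. The bound on $t^2J(t)$ is Lemma 4.1 with $w$ uniform on $(\gamma t,t)$. ∎

**Proof of Lemma 4.3.** Define
$$h(r)=\frac{1-r}{1+r^{2/3}}\quad\text{if }|\log r|\le3,\qquad h(r)=\frac{1-r}{1+r}\quad\text{otherwise}.$$
Both expressions satisfy the identity. For $|\log r|>3$ we have $|h|\le1$ and $\psi\ge2$.

For $|\log r|\le3$, put $s=r^{1/3}$. Then
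$$|h(r)|=|1-s|\,\frac{1+s+s^2}{1+s^2}\le\tfrac32|1-s|\le3.$$
The function $\psi(s^3)-\frac92(s-1)^2$ vanishes at $s=1$ and has derivative $3(s-1)^3/s$, so it is nonnegative. Thus $h^2\le\psi/2$.

Finally, $|h|=O(\min\{1,|\log r|\})$, and $\psi(r)$ is at least a positive constant times $\min\{|\log r|,(\log r)^2\}$. This gives the last inequality. ∎

**Proof of Lemma 4.4.** Implied constants depend only on $\gamma$, $L$ and $A$. By Lemma 4.2, for $\tau\in[t_L,t]$,
$$\tau\sigma(\tau)=O(\varepsilon^{-2}),\qquad\tau^2J(\tau)=O(\varepsilon^{-2}),\qquad|\log r_i|=O(\log n).$$
Since $(\log r)^2=O((1+|\log r|)\psi(r))$, we also have
$$\tau\,\mathbb E\sum_i(\log r_i)^2=O(\varepsilon^{-2}\log n)=o(\varepsilon^{-4}).\tag{4}$$

*Step 1: Enlarging $W$.* Put $\xi_\tau=\log u_\tau(W,Y_\tau)$ and $\nu_j=\lfloor\mathbb E(\xi_{t_j}\mid X,W)\rfloor$ for $0\le j\le L$. Given $(X,W)$, the coordinates of $Y_\tau\oplus X$ are independent, each with variance at most $\tau$. The Efron–Stein inequality and (4) give
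$$\mathbb E|\xi_{t_j}-\nu_j|=o(\varepsilon^{-2}).\tag{5}$$

Let $\widetilde W=(W,\nu_0,\dots,\nu_L)$, and mark the corresponding quantities with a tilde. Since $|\xi_{t_j}|=O(n\log n)$, we have
$$\mathrm{Ent}(\widetilde W\mid W)=O(\log n)=o(\varepsilon^{-2}).$$
Also,
$$\widetilde\xi_\tau-\xi_\tau=\log\mathbb P(\widetilde W\mid W,Y_\tau)-\log\mathbb P(\widetilde W\mid W).$$
Hence $\mathbb E|\widetilde\xi_\tau-\xi_\tau|\le2\,\mathrm{Ent}(\widetilde W\mid W)$, and in particular $\widetilde H-H=o(\varepsilon^{-2})$ uniformly.

Replacing $W$ by $\widetilde W$ thus preserves (4), (5) and the bounds before them. It changes $v$ by $o(1)$, and it cannot decrease the total variation distance. We may therefore assume that the $\nu_j$ in (5) are functions of $W$. Then (5) is a property of the law $P_{t_j}$ alone.

*Step 2: Two path measures.* Let $a(\tau)=a_j$ on $(t_{j+1},t_j]$. Start $(W,Y)$ from $P_{t_L}$ at time $t_L$, and run it until time $t$ in two ways.

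- Under $\mathbb Q'$, every coordinate flips at rate $1+a$. The final law is $P_{t'}$.
- Under $\mathbb Q$, coordinate $i$ flips at rate $\lambda_i=1+a-ah(r_i)$, where $r_i$ is evaluated at the current time and state.

The rates $\lambda_i$ are positive for small $\varepsilon$. Take neighbours $y,y'$ and put $r=u_\tau(y')/u_\tau(y)$. By Lemma 4.3,
$$u_\tau(y)\{1+a-ah(r)\}-u_\tau(y')\{1+a-ah(1/r)\}=u_\tau(y)-u_\tau(y').$$
So $u_\tau$ solves the forward equation of $\mathbb Q$, and under $\mathbb Q$ the law at each time $\tau$ is $P_\tau$. All expectations below are under $\mathbb Q$.

Let $Z_\tau$ be the likelihood ratio of $\mathbb Q'$ to $\mathbb Q$ up to time $\tau$. Then
$$\mathrm{TV}(P_t,P_{t'})\le\mathbb E(1-Z_t)_+.$$
The martingale $Z$ starts at one. It is multiplied by $1+b_i$ when coordinate $i$ flips, where $b_i=ah(r_i)/\lambda_i=O(\varepsilon)$, and between flips it has drift $-Z\sum_i\lambda_ib_i$. By Lemma 4.3,
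$$Q_\tau:=\int_{t_L}^\tau\sum_i\lambda_ib_i^2\,ds\le(1+O(\varepsilon))\,\frac12\int_{t_L}^\tau a^2e_s\,ds.\tag{6}$$

*Step 3: The bound (6) is nearly a function of $W$.* Since $\sum_i\log r_i=S_\tau-e_\tau$, the drift of $\xi_\tau$ under $\mathbb Q$ is
$$S_\tau+\sum_i\lambda_i\log r_i=2S_\tau-e_\tau+O\bigl(\varepsilon(|S_\tau|+e_\tau)\bigr).$$
Here we used the last inequality of Lemma 4.3. Over $[t_L,t]$ we have $\mathbb E\int|S_\tau|\,d\tau=O(\varepsilon^{-1})$ and $\varepsilon\,\mathbb E\int e_\tau\,d\tau=O(\varepsilon^{-1})$. By (4), the martingale part of $\xi$ has second moment $o(\varepsilon^{-4})$. Together with (5), this yields
$$\mathbb E\Bigl|\int_{t_{j+1}}^{t_j}e_\tau\,d\tau-(\nu_{j+1}-\nu_j)\Bigr|=o(\varepsilon^{-2}).$$
The integral is nonnegative and has mean $H(t_{j+1})-H(t_j)$. Put
$$V=\frac12\sum_{j<L}a_j^2(\nu_{j+1}-\nu_j)_+.$$
This is a function of $W$, so it is known at the initial time. By (6),
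$$\mathbb EV=v+o(1)=O(1),\qquad\mathbb E(Q_t-V)_+=o(1).\tag{7}$$

*Step 4: Comparison with a normal shift.* For a standard normal variable $G$, define
$$f(z,s)=\mathbb E\bigl(1-ze^{\sqrt sG-s/2}\bigr)_+.$$
Then $(1-z)_+\le f\le1$, $f(1,s)=\Psi(s)$ and $\partial_sf=\frac12z^2\partial_z^2f$.

Fix $\eta>0$. As a function of $\log z$, $f$ is a Gaussian smoothing of a bounded function. Hence $|z^3\partial_z^3f|\le C_\eta$ for $s\ge\eta$.

Consider $f(Z_\tau,V+2\eta-Q_\tau)$, stopped when $Q_\tau$ reaches $V+\eta$. Its drift is
$$\sum_i\lambda_i\Bigl\{f(z(1+b_i),s)-f(z,s)-zb_i\,\partial_zf-\tfrac12z^2b_i^2\,\partial_z^2f\Bigr\}=O(C_\eta\varepsilon)\sum_i\lambda_ib_i^2,$$
where $(z,s)$ is the current argument. By (7), the accumulated drift has expectation $o(1)$, and stopping occurs with probability $o(1)$. Therefore
$$\mathbb E(1-Z_t)_+\le\mathbb E\Psi(V+2\eta)+o(1)\le\Psi(v)+\Psi(2\eta)+o(1),$$
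by concavity of $\Psi$. Letting $\eta\to0$ completes the proof. ∎

## 6. Discussion and conclusions

We have determined the leading constant in the one-way and sketching complexity of approximate Hamming distance. Linear sketches attain it, so nonlinear messages and Bob's access to his whole string bring no first-order gain.

Three questions are not settled here. Theorem 2.1 lets $\varepsilon\to0$ with $\delta$ fixed, and we do not know the constant for fixed $\varepsilon$ under that criterion. We do not know whether the bound of Theorem 2.2 is attained when $2\beta$ is not an integer. Finally, the sketch in Proposition 3.1 is not linear, and linear sketches for $\ell_p$ distances on large alphabets may need a larger constant.

## References

1. N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. *J. Comput. System Sci.* 58, 1999.
2. R. Atar and T. Weissman. Mutual information, relative entropy, and estimation in the Poisson channel. *IEEE Trans. Inform. Theory* 58, 2012.
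3. A. C. Barato and U. Seifert. Thermodynamic uncertainty relation for biomolecular processes. *Phys. Rev. Lett.* 114, 2015.
4. A. Bonami. Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier* 20, 1970.
5. M. Burr, S. Gao and F. Knoll. Optimal bounds for Johnson–Lindenstrauss transformations. *J. Mach. Learn. Res.* 19, 2018.
6. M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. *Theoret. Comput. Sci.* 312, 2004.
7. B. Chen, Z. Zhou, Y. Zhao and H. Yu. Efficient error estimating coding: feasibility and applications. *SIGCOMM*, 2010.
8. A. Dechant. Multidimensional thermodynamic uncertainty relations. *J. Phys. A* 52, 2019.
9. L. Gong, Z. Liu, L. Liu, J. Xu, M. Ogihara and T. Yang. Space- and computationally-efficient set reconciliation via Parity Bitmap Sketch. arXiv:2007.14569, 2020.
10. U. Hadar, J. Liu, Y. Polyanskiy and O. Shayevitz. Communication complexity of estimating correlations. *STOC*, 2019.
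11. J. L. Hodges and E. L. Lehmann. Some applications of the Cramér–Rao inequality. *Second Berkeley Symposium*, 1951.
12. N. Hua, A. Lall, B. Li and J. Xu. Towards optimal error-estimating codes through the lens of Fisher information analysis. *SIGMETRICS*, 2012.
13. P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. *J. ACM* 53, 2006.
14. T. S. Jayram, R. Kumar and D. Sivakumar. The one-way communication complexity of Hamming distance. *Theory Comput.* 4, 2008.
15. T. S. Jayram and D. P. Woodruff. Optimal bounds for Johnson–Lindenstrauss transforms and streaming problems with subconstant error. *ACM Trans. Algorithms* 9, 2013.
16. D. M. Kane, J. Nelson and D. P. Woodruff. On the exact space complexity of sketching and streaming small norms. *SODA*, 2010.
17. E. Kushilevitz, R. Ostrovsky and Y. Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. *SIAM J. Comput.* 30, 2000.
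18. T. Nishiyama and Y. Hasegawa. Unified speed limits in classical and quantum dynamics via temporal Fisher information. arXiv:2504.04790, 2025.
19. S. Pettie and D. Wang. Information theoretic limits of cardinality estimation: Fisher meets Shannon. *STOC*, 2021.
20. I. J. Schoenberg. Metric spaces and positive definite functions. *Trans. Amer. Math. Soc.* 44, 1938.
21. M. Thorup and Y. Zhang. Tabulation based 4-universal hashing with applications to second moment estimation. *SODA*, 2004.
22. D. Wang. Probabilistic counting in generalized turnstile models. arXiv:2310.14977, 2023.
23. D. P. Woodruff. Optimal space lower bounds for all frequency moments. *SODA*, 2004.
24. K. Yano, R. Kaneko and F. Komaki. Minimax predictive density for sparse count data. arXiv:1812.06037, 2018.
25. J. Ziv and M. Zakai. Some lower bounds on signal parameter estimation. *IEEE Trans. Inform. Theory* 15, 1969.

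## Appendix A. Proofs of propositions

### A.1 Proof of Proposition 2.1

Apply Lemma 4.1 with $w(\tau)=2\tau/t^2$ and exchange the order of integration:
$$\int_0^\infty tJ(t)\,dt\le\int_0^\infty\frac2{t^3}\int_0^t\tau^2\sigma(\tau)\,d\tau\,dt=\int_0^\infty\sigma(\tau)\,d\tau\le H(0).$$
If the inequality held with a factor $c<1$, Step 1 of Subsection 4.3 would give the lower bound $1/(1+c\beta)$. This contradicts Step 2 of that subsection. ∎

### A.2 Proof of Proposition 3.1

The lower bound is (3). For the upper bound we use Schoenberg's theorem [20]: for $0<p<2$, the real line with the metric $|a-b|^{p/2}$ embeds isometrically in Hilbert space. Applying it to each coordinate gives a map $\phi$ into a Euclidean space with $\|\phi(x)-\phi(y)\|^2=F(x,y)$.

Fix $\eta>0$ and put $m=\lceil2(1+\eta)z_\delta^2\varepsilon^{-2}\rceil$. Take the inner products of $\phi(x)$ with $m$ independent standard Gaussian vectors. Round each to the nearest multiple of $\varepsilon^2$, and store the corresponding integer modulo
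$$q=2\bigl\lceil\varepsilon^{-2}m\sqrt{nM^p}\,\bigr\rceil+3.$$

Before rounding, the $m$ differences between the two parties are independent $N(0,F)$ variables. With probability at least $1-1/m$, all of them are at most $m\sqrt F$ in absolute value. In that case the rounded differences are recovered from their residues. Let $T$ be their mean square.

If $x=y$, then $T=0$. Otherwise $F\ge1$, so rounding changes $\sqrt T$ by at most $\varepsilon^2\sqrt F$. The central limit theorem for $\chi^2_m$ gives, uniformly in $x\ne y$,
$$\mathbb P(|T-F|\le\varepsilon F)\to2\Phi(z_\delta\sqrt{1+\eta})-1>1-\delta.$$
The length of the sketch is
$$m\Bigl\{\tfrac12\log_2(nM^p)+O(\log(1/\varepsilon))\Bigr\}\sim(1+\eta)z_\delta^2\,\varepsilon^{-2}\log_2(nM^p).$$
Letting $\eta\to0$ slowly completes the proof. ∎
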